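\documentclass[aps,showkeys]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\def \be{\begin{equation}}
\def \ee{\end{equation}}
\def \Re{\operatorname{Re}}
\def \Im{\operatorname{Im}}
\def \dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Guaranteed Sublinear Search for the Dominant Zero of the Energy Probability Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a procedure that locates the dominant zero of an Energy Probability Distribution (EPD) polynomial in a prescribed temperature window. It needs no initial guess, and we prove that it is correct for every EPD, including those with multiple or ill-conditioned zeros. For translation-invariant finite-range models with discrete spins and commensurate couplings, it reads only $O(\sqrt{N\Lambda\ln N})$ of the $N+1$ coefficients. Here $\Lambda$ measures the energy fluctuations on the scale of the dominant zero. For the $L\times L$ Ising model we prove that $\Lambda=O(\ln L)$, so the processing time is of order $L$ up to logarithms. The scaled Newton-Raphson method and general root finders need at least order $L^2$. We also prove that a fixed histogram cut-off produces a spurious dominant zero on large Ising lattices, and that the $\sqrt N$ dependence is optimal, up to logarithms, under the smoothness condition that we use.
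\end{abstract}

\keywords{Partition function zeros; root finding; phase transitions}

\maketitle

\section{Introduction}

Critical temperatures and exponents are commonly estimated by following some indicator of the transition through a sequence of growing lattices. The largest lattices matter most in the extrapolation, and they are also the ones on which the indicator is hardest to compute. It is therefore useful to have procedures whose cost grows slowly with the size and whose output can be trusted without inspection.

One such indicator is the Fisher zero \cite{Fisher} nearest to the real temperature axis, which is the object of the Energy Probability Distribution (EPD) zeros method \cite{Costa}. Let the energies be $E_n=E_0+n\,\delta E$, with $0\le n\le N$ and degeneracies $g(E_n)$, and fix a reference inverse temperature $\beta_o$. Then
\be
Z(\beta)=e^{-(\beta-\beta_o)E_0}P(z),\qquad P(z)=\sum_{n=0}^N h_nz^n,\qquad h_n=g(E_n)e^{-\beta_oE_n},
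\ee
where $z=e^{-(\beta-\beta_o)\delta E}$. It is convenient to write
\be
F(s)=P(e^s),\qquad s=x+i\theta=-(\beta-\beta_o)\,\delta E .
\ee
Choose a temperature window, that is, a closed interval $I\subseteq[-1,1]$ of values of $x$, and suppose that $F$ has a zero with real part in $I$. A \emph{dominant zero} $s_*=x_*+i\theta_*$ is a zero with $x_*\in I$ and with the least positive imaginary part. The usual EPD estimate of the critical point is $\beta_o-\ln(\Re e^{s_*})/\delta E$, and the decay of $\theta_*$ with the size gives the exponent $\nu$.

The degree $N$ grows like the volume. The original method \cite{Costa} discards the coefficients below a fraction $h_{cut}$ of the largest one, solves the remaining polynomial and selects the zero nearest to $z=1$. This can select a wrong zero \cite{Mol,Pushing}. Carvalho and Mota \cite{CM} removed the cut-off with their scaled Newton-Raphson (SNR) method, which takes order $N$ operations per iteration. They support its convergence by examples. It contains no test of dominance: every simple zero on the line $\Re z=1$ is a fixed point of both of its iterations.

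Other approaches work with moments \cite{MGF}, cumulants \cite{Deger} or Pad\'e approximants \cite{Pade}, with truncation orders that are chosen empirically. The best rigorous bound that we know of comes from general root finding. Imbach and Moroz \cite{IM}, building on Ref.~\cite{Moroz}, compute $B$ bits of every root with condition number at most $2^B$ in $\tilde O(NB)$ bit operations, where $\tilde O$ omits logarithmic factors. This is essentially optimal for a procedure that reads the whole polynomial.

Our aim is to show that the whole polynomial need not be read. The locality of the interactions makes the EPD so smooth that an arithmetic progression of its coefficients, with step close to $\sqrt N$, is enough. The positivity of the coefficients then allows the whole window to be searched with a proof that no lower zero has been missed. The main result is Theorem~\ref{main}. Theorem~\ref{ising} applies it to the 2D Ising model, and Theorems~\ref{cutoff} and \ref{lower} show the limits of the alternatives.

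\section{Decimated Bisection}

Throughout, $c$ and $C$ are positive constants, independent of the lattice size, whose values may change from line to line.

Let $f(x)=\ln F(x)$. At the temperature corresponding to $x$, the mean of $n$ is $f'(x)\in[0,N]$, its variance is $f''(x)$, and its characteristic function is $F(x+i\theta)/F(x)$. For $|\theta|<\pi/N$ all the terms of $F$ lie in an open half-plane, so $F\ne0$ there. Together with periodicity and conjugation symmetry, this gives $\pi/N\le\theta_*\le\pi$. We measure the fluctuations at scale $t>0$ by
\be
\Delta(x,t)=f(x+t)+f(x-t)-2f(x)=\int_{x-t}^{x+t}(t-|y-x|)f''(y)\,dy\le t\,[f'(x+t)-f'(x-t)]. \label{Delta}
\ee
The cost of the search will be governed by
\be
\Lambda=2+\max_{x\in I}\Delta(x,64\theta_*), \label{Lambda}
\ee
which the procedure does not need to know. By Eq.~(\ref{Delta}), $\Lambda\le 65N\theta_*$. Also, $\Lambda-2$ is at most $(64\theta_*)^2$ times the largest variance within $64\theta_*$ of the window.

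The smoothness of the EPD is expressed by a number $\gamma\ge0$ such that
\be
|F(x+i\theta)|\le F(x)\,e^{-\gamma\theta^2}\qquad(|x|\le2,\ |\theta|\le\pi). \label{smooth}
\ee
Every EPD satisfies this with $\gamma=0$. Letting $\theta\to0$ gives $f''\ge2\gamma$ on $[-2,2]$, and hence $\gamma\le N/8$. Lattice models attain this order, even at a phase transition. The proof uses the conditioning argument of Dobrushin and Tirozzi \cite{DT} (see also Ref.~\cite{PS}).

\begin{lemma}\label{lattice}
Consider a translation-invariant, finite-range Hamiltonian on a periodic lattice of $L^d$ sites, with finitely many states per spin. Suppose that the energy changes caused by changing one spin are commensurate, and let $\delta E>0$ be their greatest common divisor. For fixed $\beta_o$ and large $L$, we have $N\le CL^d$, and Eq.~(\ref{smooth}) holds with $\gamma=cL^d$. The constant $c$ can be computed from the couplings and $\beta_o$.
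\end{lemma}

\begin{proof}
Any two configurations are joined by at most $L^d$ single-spin changes, so $N\le CL^d$.

The energy change of a single-spin move depends only on a bounded neighborhood of the spin, and every move can be reversed. By B\'ezout's identity, there is a finite list of moves whose energy changes add up to $\delta E$. Place their neighborhoods disjointly inside a cube of fixed size. This gives two configurations of the cube whose values of $n$ differ by exactly one, whatever the spins outside.

Place $K\ge cL^d$ copies of the cube farther apart than the interaction range, and condition on all the other spins. Then $n$ is a constant plus a sum of $K$ independent variables, one for each cube. For $|x|\le2$, each configuration of a cube has conditional probability at least some $p_0>0$ that is independent of $L$. The characteristic function of each variable therefore has modulus at most
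\be
1-2p_0+p_0|1+e^{i\theta}|=1-2p_0\Big(1-\cos\frac\theta2\Big)\le e^{-2p_0\theta^2/\pi^2}.
\ee
Multiplying over the cubes and averaging over the other spins gives $\gamma=2p_0K/\pi^2$.
\end{proof}

For a precision parameter $m\ge1$, we keep only every $k$-th coefficient:
\be
k=\max\big\{1,\lfloor\sqrt{\gamma/m}\rfloor\big\},\qquad Q(s)=k\sum_j h_{jk}\,e^{jks}. \label{Q}
\ee
This is a polynomial of degree at most $N/k$ in $e^{ks}$. If $k=1$, then $Q=F$.

\begin{lemma}\label{alias}
For $|x|\le2$ and $|\theta|\le\pi/k$, we have $|Q(s)-F(s)|\le\frac14e^{-m}F(x)$.
\end{lemma}

\begin{proof}
Let $k\ge2$. The discrete Poisson summation formula gives $Q(s)=\sum_l F(s+2\pi il/k)$, with $-k/2<l\le k/2$. For $l\ne0$, the number $\theta+2\pi l/k$ is at distance at least $(2|l|-1)\pi/k$ from $2\pi\mathbb Z$. Since $\gamma/k^2\ge m$, Eq.~(\ref{smooth}) bounds the sum of these terms by
\be
2F(x)\sum_{l\ge1}e^{-\pi^2m(2l-1)^2}\le\tfrac14e^{-m}F(x).
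\ee
\end{proof}

To pass from values to zeros without assuming that the zeros are simple or separated, we use a form of the classical minimum modulus estimate \cite{Levin}.

\begin{lemma}\label{minmod}
Let $\Phi_1,\Phi_2$ be analytic on $|u|\le1$, with $|\Phi_i(0)|\ge1/2$ and $|\Phi_i|\le e^A|\Phi_i(0)|$. Let $0<\delta\le1/4$, and suppose that $|\Phi_1-\Phi_2|<\delta^{2A}/2$ on $|u|\le1/4$. Then each zero of either function in $|u|\le1/4$ is within $\delta$ of a zero of the other.
\end{lemma}

\begin{proof}
Let $\Phi$ be either function. It suffices to show that $|\Phi(u)|\ge\delta^{2A}|\Phi(0)|$ whenever $|u|\le1/4$ and $\Phi$ has no zero within $\delta$ of $u$. The Poisson-Jensen formula gives
\be
A-\ln\left|\frac{\Phi(u)}{\Phi(0)}\right|=U(u)+\sum_a\Gamma(u,a),\qquad \Gamma(u,a)=\ln\left|\frac{1-\bar au}{u-a}\right|. \label{PJ}
\ee
Here $U\ge0$ is harmonic and $a$ runs over the zeros in the unit disc. At $u=0$ the right side equals $A$.

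Harnack's inequality in the disc of radius $1/2$ gives $U(u)\le3U(0)$, and also $\Gamma(u,a)\le3\Gamma(0,a)$ if $|a|\ge1/2$. If $|a|<1/2$, then $\Gamma(0,a)\ge\ln2$ and $\Gamma(u,a)\le\ln(2/\delta)$. As $\log_2(2/\delta)\ge3$, the right side of Eq.~(\ref{PJ}) is at most $A\log_2(2/\delta)$. Hence $\ln|\Phi(u)/\Phi(0)|\ge A\log_2\delta\ge2A\ln\delta$.
\end{proof}

We can now describe the procedure, which we call \emph{decimated bisection} (DB). Given an accuracy $0<\epsilon\le1/(2N)$, set $b=\ln(32/\epsilon)$ and start with $\lambda=2$.

(i) Set $m=8\lambda b$ and read the coefficients of $Q$ in Eq.~(\ref{Q}). Every value of $F$ needed below is replaced by the value of $Q$, computed with error at most $\frac12e^{-m}F(x)$.

(ii) Subdivide $[-4,4]$ as follows. An interval $[x_0-r,x_0+r]$ that does not meet $I$ is dropped. Otherwise, it is bisected if $k\ge2$ and $16kr>1$. Failing this, it is bisected if the computed value of $\Delta(x_0,16r)$ exceeds $\lambda$. In the remaining case it is accepted. Let $\rho$ be the least $r$ among the accepted intervals.

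(iii) For each accepted interval, let $\xi$ be the computed value of $[f(x_0+16r)-f(x_0-16r)]/4$, and put
\be
\Phi(u)=e^{-\xi u}\,\frac{F(x_0+8ru)}{F(x_0)}.
\ee
Interpolate $\Phi$ at the $q$-th roots of unity, where $q$ is the power of two in $[2m,4m)$. Add the term $e^{-m}u^{2q}$, which keeps the zeros bounded. Approximate the result, within $e^{-m}$ on the unit disc, by a product $\tilde\Phi$ of linear factors. A \emph{candidate} is a point $s=x_0+8ru$ with $\tilde\Phi(u)=0$, $|u|\le1/4$, $\Im s>0$ and $\dist(\Re s,I)\le\epsilon$.

(iv) If some candidate has $\Im s\le\rho$, return a candidate $\hat s$ of least imaginary part. Otherwise, double $\lambda$ and go back to (i).

The use of local polynomials of low degree with doubling precision follows Refs.~\cite{Moroz,IM}. The local polynomials are also close relatives of the moment expansions of Ref.~\cite{MGF}. The new ingredients are the decimation, the subdivision by $\Delta$ and the stopping rule.

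To count operations, we take the $h_n$ to be floating-point numbers, with $|\ln h_n|\le N^{O(1)}$ when $h_n\neq0$, whose leading digits can be looked up for any given $n$. We use two published results.

\emph{Evaluation} (Ref.~\cite{IM}, Theorem 1.1). Let $\sum a_jw^j$ have degree $D$, and let $B>\log_2D$. It can be evaluated at $D$ points, with error $2^{-B}\sum|a_j||w|^j$, in $\tilde O(D(B+\log\tau))$ bit operations, where $\tau$ bounds the binary exponents of the coefficients and of the points.

\emph{Factorization} \cite{Pan}. Let a polynomial of degree $D$ have its zeros in the unit disc, and let $B\ge D\log_2D$. It can be approximated by a product of linear factors, with relative error $2^{-B}$ in the $\ell^1$ norm of the coefficients, in $\tilde O(DB)$ bit operations.

\begin{theorem}\label{main}
Let $h_n\ge0$ satisfy Eq.~(\ref{smooth}) with a given $\gamma\ge0$. The DB procedure stops and returns a point $\hat s$ such that
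\be
\dist(\hat s,\{F=0\})\le\epsilon,\qquad\dist(\Re\hat s,I)\le\epsilon,\qquad0<\Im\hat s\le\theta_*+\epsilon. \label{goal}
\ee
Let $D=\min\{N,N\sqrt{\Lambda b/\gamma}\}$, with $D=N$ if $\gamma=0$. The procedure reads $O(\Lambda b)$ bits of each of $O(D)$ coefficients, and it takes $\tilde O(D\Lambda b+\sqrt N\Lambda^{3/2}b^2)$ bit operations. In particular, for every model of Lemma~\ref{lattice} it needs
\be
O\big(\sqrt{N\Lambda b}\,\big)\ \text{coefficients}\qquad\text{and}\qquad\tilde O\big(\sqrt N\,\Lambda^{3/2}b^2\big)\ \text{bit operations}. \label{cost}
\ee
\end{theorem}

Eq.~(\ref{goal}) says that $\hat s$ approximates a true zero and that no zero in the window is lower than $\hat s$ by more than $\epsilon$. It implies $|\hat s-s_*|\le\epsilon$, unless another zero with $\dist(x,I)\le2\epsilon$ has $0<\theta\le\theta_*+2\epsilon$, which is a tie at the requested accuracy.

\begin{proof}
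\emph{Local approximation.} When $k\ge2$, values of $F$ are requested only for intervals with $16kr\le1$ that meet $I$. The points used then have $|x|\le1+17r<2$ and $|\theta|\le8r<\pi/k$. By Lemma~\ref{alias}, every value is thus within $e^{-m}F(x)$ of $F(s)$, and this is also true when $k=1$. Since $b\ge\ln64$, we have $m\ge33\lambda\ge66$. In particular, the computed $\Delta$ and $\xi$ have errors below $1/8$.

Fix an accepted interval. The function $f(x_0+8rt)-f(x_0)-\xi t$ is convex in $t$. At $t=\pm2$ it is at most $\frac12\Delta(x_0,16r)+\frac14\le\lambda$. Hence
\be
|\Phi(u)|\le\Phi(\Re u)\le e^\lambda\qquad(|u|\le2),
\ee
and the $j$-th Taylor coefficient of $\Phi$ has modulus at most $e^\lambda2^{-j}$.

Interpolation at the roots of unity adds each coefficient of order $j\ge q$ to the one of order $j\bmod q$. Its error on $|u|\le1$ is therefore at most $4e^\lambda2^{-q}\le4e^{\lambda-m}$. Each sample has error at most $3e^{\lambda-m}$, and so the samples contribute at most $3qe^{\lambda-m}$. Including the added term, the factorization and rounding, we obtain
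\be
|\tilde\Phi-\Phi|\le20m\,e^{\lambda-m}<\tfrac12e^{-m/2}\qquad(|u|\le1).
\ee
As $\Phi(0)=1$, we have $|\tilde\Phi(0)|\ge1/2$ and $|\tilde\Phi|\le2e^\lambda\le e^{2\lambda}|\tilde\Phi(0)|$. Lemma~\ref{minmod} applies with $A=2\lambda$ and $\delta=\epsilon/32$, because $\delta^{2A}=e^{-m/2}$. A distance $\delta$ in $u$ is a distance $8r\delta\le\epsilon$ in $s$.

\emph{Correctness.} We have just shown that every candidate is within $\epsilon$ of a zero of $F$. Conversely, suppose that $\theta_*\le\rho$. In an accepted interval containing $x_*$, the zero $s_*$ corresponds to a point with $|u|\le\sqrt2/8$. So $\tilde\Phi$ has a zero within $\delta$ of this point, and that zero lies in $|u|\le1/4$. Since $\theta_*\ge\pi/N>\epsilon$, it gives a candidate. Thus
\be
\theta_*\le\rho\quad\Longrightarrow\quad\text{there is a candidate within $\epsilon$ of $s_*$}. \label{found}
\ee
If the procedure stops with $\theta_*\le\rho$, this gives $\Im\hat s\le\theta_*+\epsilon$. If it stops with $\theta_*>\rho$, then $\Im\hat s\le\rho<\theta_*$. In both cases Eq.~(\ref{goal}) holds.

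\emph{Stopping.} Suppose that $\lambda\ge\Lambda$, and consider an interval with $r\le3\theta_*$ that contains a point $x\in I$. The integral in Eq.~(\ref{Delta}) gives
\be
\Delta(x_0,16r)\le\Delta(x,17r)\le\Delta(x,64\theta_*)\le\lambda-2 .
\ee
From $f''\ge2\gamma$ we also get $m\ge\Lambda\ge2\gamma\min\{64\theta_*,1\}^2$. So either $k=1$, or $k\le1/(64\theta_*)$ and $16kr\le1$. The interval is therefore not bisected.

It follows that $\rho\ge\min\{4,3\theta_*/2\}\ge\theta_*+\epsilon$. By Eq.~(\ref{found}) the procedure stops. Thus $\lambda\le2\Lambda=O(N)$ in every round.

\emph{Cost.} There are at most $4/r$ intervals of half-length $r$. Their enlargements $[x_0-16r,x_0+16r]$ cover almost every point at most 16 times, and $f'$ increases by at most $N$ in total. By Eq.~(\ref{Delta}),
\be
\sum_{x_0}\Delta(x_0,16r)\le256\,rN .
\ee
An interval bisected by the test on $\Delta$ has $\Delta>\lambda/2$. The number of such intervals is at most
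\be
\sum_{r=4,2,1,1/2,\dots}\min\Big\{\frac4r,\frac{512\,rN}{\lambda}\Big\}=O\big(\sqrt{N/\lambda}\,\big).
\ee
The test on $kr$ causes $O(k)$ bisections, and only when $2\le k\le\sqrt{N/(8m)}$. So there are $O(\sqrt{N/\lambda})$ intervals in all. They lie on $O(\ln N)$ levels, since a bisected interval has $r>\lambda/(32N)$ or $r>1/(16k)$.

The polynomial $Q$ has degree $N/k\le\min\{N,2N\sqrt{m/\gamma}\}$, and it is evaluated at $O(m)$ points per interval. Its coefficients are nonnegative, $Q(x)\le2F(x)$ and $m\ge\ln N$. Hence $O(m)$ bits of the coefficients and of the points suffice for step (i). Evaluating in batches, level by level, costs $\tilde O((N/k+m\sqrt{N/\lambda})\,m)$.

For each accepted interval, the normalization and the Fourier transform cost $\tilde O(m^2)$. The interpolant has degree below $q$ and coefficients of modulus at most $2e^\lambda$. After $e^{-m}u^{2q}$ is added, the standard root bound places all zeros in $|u|\le2(2e^{\lambda+m})^{1/q}<4$. Rescaling $u$ by $4$ loses $O(m)$ bits, so the factorization also costs $\tilde O(m^2)$.

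One round therefore takes $\tilde O(mN/k+m^2\sqrt{N/\lambda})$ bit operations. Summing over $\lambda=2,4,\dots\le2\Lambda$ gives the stated bounds, and $\gamma\ge cN$ gives Eq.~(\ref{cost}).
\end{proof}

Let us compare this with the procedures of Refs.~\cite{CM,IM}, which use all $N+1$ coefficients. Take $\epsilon$ to be an inverse power of $N$, so that $b=O(\ln N)$. Since $\Lambda\le65N\theta_*$, the fraction of the coefficients read by DB is $O(\sqrt{\theta_*\ln N})$ for every model of Lemma~\ref{lattice}. This fraction tends to zero whenever the dominant zero approaches the real axis faster than $1/\ln N$. If $\theta_*=O(1/N)$, as at ordinary first-order transitions, then $\Lambda$ is bounded and the time is $\tilde O(\sqrt N)$.

At a continuous transition, finite-size scaling predicts that $\Lambda$ is bounded for $\alpha>0$ and grows like $L^{-\alpha/\nu}$ for $\alpha<0$. We do not use this prediction. The next section treats the standard example with $\alpha=0$ rigorously.

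\section{Application to the 2D Ising Model}

Consider $H=-\sum_{\langle ij\rangle}S_iS_j$ on the periodic $L\times L$ square lattice, with $L$ even. Here $\delta E=4$ and $N=L^2$, and Lemma~\ref{lattice} gives $\gamma=cL^2$. We take $I=[-1,1]$ and $\beta_o=\beta_c$, where $\sinh2\beta_c=1$, so the window is $|\beta-\beta_c|\le1/4$. Centering at $\beta_c$ only simplifies the notation. The estimates hold for any fixed window in $\beta>0$ that has $\beta_c$ in its interior.

The scales $1/L$ and $\ln L$ are known from Ferdinand and Fisher \cite{FF}. We derive them in the uniform form that Theorem~\ref{main} requires.

\begin{theorem}\label{ising}
For large even $L$, we have $\theta_*\le C/L$ and $\Lambda\le C\ln L$, and $F$ has no zero with $|s|\le c/L$. Consequently, for any fixed $a>2$, DB achieves Eq.~(\ref{goal}) with $\epsilon=L^{-a}$ by reading $O(L\ln L)$ coefficients, in $\tilde O(L)$ bit operations.
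\end{theorem}

\begin{proof}
Put $S=\sinh2\beta$ and $\mu=\sqrt2\,(S^{1/2}-S^{-1/2})$, so that $\mu=-s+O(s^2)$ near $\beta_c$. Kaufman's formula \cite{Kaufman} is
\be
Z=\tfrac12(2S)^{L^2/2}\,W(\mu),\qquad W=Z_1+Z_2+Z_3+Z_4, \label{Kauf}
\ee
with
\be
Z_1=\prod_{l\ \rm odd}2\cosh\frac{L\eta_l}2,\qquad Z_2=\prod_{l\ \rm odd}2\sinh\frac{L\eta_l}2,\qquad 4\sinh^2\frac{\eta_l}2=\mu^2+4\sin^2\frac{\pi l}{2L}.
\ee
Here $0\le l<2L$, and $Z_3,Z_4$ are the same products over even $l$. We have $\eta_l>0$ for $l\ne0$, while $\eta_0$ has the sign of $\mu$. Factoring $2\cosh L\eta\pm2$ over the roots of $\mp1$ gives
\be
Z_i^2=\prod_{j,j'}(\mu^2+\omega_{jj'}),\qquad\omega_{jj'}=4\sin^2\frac{\pi j}{2L}+4\sin^2\frac{\pi j'}{2L},\qquad-L<j,j'\le L. \label{double}
\ee
For $i=1,2,3,4$ the parities of $(j,j')$ are (odd, odd), (odd, even), (even, odd) and (even, even), respectively. In particular $Z_2=Z_3$. For real $\mu$ we then have $|Z_4|\le Z_3=Z_2\le Z_1$, and hence
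\be
Z_1\le W\le4Z_1 . \label{sandwich}
\ee
Note also that $4(j^2+j'^2)\le L^2\omega_{jj'}\le\pi^2(j^2+j'^2)$. Therefore
\be
\kappa=\frac12\sum_{j,j'\ \rm odd}\frac1{L^2\omega_{jj'}}\qquad\text{satisfies}\qquad c\ln L\le\kappa\le C\ln L .
\ee

\emph{Fluctuations.} On compact subsets of $\beta>0$, the second $\beta$-derivative of $\ln(\mu^2+\omega)$ is at most $C/\omega$ in modulus. By Eqs.~(\ref{Kauf}) and (\ref{sandwich}), $\ln Z$ differs by $O(1)$ from a function whose second derivative is $O(L^2\ln L)$. Thus
\be
\Delta(x,t)\le C(1+t^2L^2\ln L)\qquad(|x|\le1,\ t\le1/2). \label{DeltaIsing}
\ee

\emph{Complex temperatures.} Define $G(v)=e^{-\kappa v^2}W(v/L)/W(0)$. We claim that $G$ is analytic for $|v|\le L$ and that
\be
G(0)=1,\qquad G'(0)\ge c_0>0,\qquad|G(v)|\le e^{C+C|v|^{5/2}},\qquad 0<\frac{G(v)}{G(-v)}\le4\ \ (v\text{ real}), \label{G}
\ee
with $c_0$ independent of $L$. The last property follows from Eq.~(\ref{sandwich}), because $Z_1$ is even in $\mu$.

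By Eq.~(\ref{double}), $Z_i=Z_i(0)\prod(1+\mu^2/\omega)^{1/2}$ for $i\le3$, and $Z_4=Z_4'(0)\,\mu\prod_{\omega\ne0}(1+\mu^2/\omega)^{1/2}$. The factors with $0<\omega<4$ occur in pairs $\pm(j,j')$, so these functions are analytic for $|\mu|<2$.

At $\mu=0$ we have $L\eta_l\ge c\min\{l,2L-l\}$. Any product of the factors $\tanh(L\eta_l/2)$ over distinct $l\ne0$ thus lies between $c$ and $1$. Now use
\be
Z_3=Z_2=Z_1\prod_{l\ \rm odd}\tanh\frac{L\eta_l}2,\qquad Z_4=Z_3\prod_{l\ \rm even}\tanh\frac{L\eta_l}2,\qquad\eta_0=\mu+O(\mu^3).
\ee
These give $cL\le Z_4'(0)/W(0)\le L/2$. Since $W'(0)=Z_4'(0)$, the bound on $G'(0)$ follows.

For the growth bound, apply $\ln|1+w|\le\Re w+2|w|^{5/4}$, valid for all complex $w$, to $w=v^2/(L^2\omega)$. The sums $\sum_{\omega\ne0}(L^2\omega)^{-5/4}$ are bounded. Moreover, $\frac12\sum_{\omega\ne0}(L^2\omega)^{-1}=\kappa+O(1)$ in each of the four parity classes. Indeed, away from the origin, shifting $j$ or $j'$ by one changes a term by $O((j^2+j'^2)^{-3/2})$, which is summable. Hence $|Z_i(v/L)|\le W(0)\exp(\kappa\Re v^2+C+C|v|^{5/2})$ for each $i$. This completes the proof of Eq.~(\ref{G}).

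\emph{Zeros.} Cauchy's estimate and Eq.~(\ref{G}) give $|G(v)-1|\le C|v|$ for $|v|\le1$. So $F$ has no zero with $|s|\le c/L$.

Next, fix $v_0$ by $2c_0v_0=1+\ln4$. Suppose that $G$ has no zero in $|v|<R$, where $\max\{1,2v_0\}\le R\le L$. By the Borel-Carath\'eodory inequality, the $j$-th Taylor coefficient of $\ln G$ has modulus at most $CR^{5/2-j}$. Taking the odd part of the series,
\be
\ln4\ \ge\ \ln G(v_0)-\ln G(-v_0)\ \ge\ 2c_0v_0-Cv_0^3R^{-1/2}.
\ee
This forces $R\le C$. Therefore $F$ has a zero with $|s|\le C/L$, and $\theta_*\le C/L$. Eq.~(\ref{DeltaIsing}) now gives $\Lambda\le C\ln L$, and the costs follow from Eq.~(\ref{cost}).
\end{proof}

\section{Larger Lattices}

Two questions remain as the lattice grows. The first is whether the usual cut-off, which also shortens the polynomial, could give the same result. Rodrigues, Costa and M\'ol \cite{Pushing} observed that with $h_{cut}=0.01$ it selects a wrong Ising zero for $L\ge150$. The next theorem shows that every fixed cut-off eventually fails, even with exact coefficients at the exact critical temperature.

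\begin{theorem}\label{cutoff}
In the setting of Theorem~\ref{ising}, fix $0<h_{cut}<1$. Let $F_{cut}$ be obtained from $F$ by deleting the coefficients below $h_{cut}\max_nh_n$. For large even $L$, $F_{cut}$ has a zero with $|s|\le C/(L\sqrt{\ln L})$, whereas every zero of $F$ has $|s|>c/L$.
\end{theorem}

\begin{proof}
We first obtain a local form of the Gaussian limit of the critical energy, a limit that goes back to De Coninck \cite{DeConinck}. Put $\sigma^2=2\kappa L^2$. For $|s|\le(\ln L)/L$, Eq.~(\ref{Kauf}) gives
\be
\frac{F(s)}{F(0)}=\exp\Big(n_Ls+\frac{\sigma^2s^2}2+O(L^2|s|^2)\Big)\,G(L\mu),
\ee
with some real number $n_L$. Take $s=it/\sigma$. Since $\kappa\to\infty$, Eq.~(\ref{G}) shows that the characteristic function of $t_n=(n-n_L)/\sigma$ converges to $e^{-t^2/2}$.

For $|t|\le\sigma(\ln L)/L$ this function is bounded by $Ce^{-t^2/4}$, because $|L\mu|^{5/2}\le CL^2|s|^2\sqrt{\ln L}=o(\sigma^2|s|^2)$. By Eq.~(\ref{smooth}), the integral of its modulus over the rest of $|t|\le\pi\sigma$ is at most $C\sqrt{\ln L}\,e^{-c\ln^2L}$. Fourier inversion then gives
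\be
\sup_n\Big|\frac{\sigma h_n}{F(0)}-\frac{e^{-t_n^2/2}}{\sqrt{2\pi}}\Big|\to0 .
\ee

Let $t_{cut}=\sqrt{2\ln(1/h_{cut})}$. The cut-off keeps every $n$ with $|t_n|\le t_{cut}-o(1)$ and none with $|t_n|\ge t_{cut}+o(1)$. So, locally uniformly in complex $w$,
\be
e^{-n_Lw/\sigma}\,\frac{F_{cut}(w/\sigma)}{F(0)}\to\frac1{\sqrt{2\pi}}\int_{-t_{cut}}^{t_{cut}}e^{wt-t^2/2}\,dt .
\ee
The limit is even, nonconstant and of exponential type. By Hadamard's theorem it has a zero $w_0$. By Hurwitz's theorem, $F_{cut}$ has a zero at $(w_0+o(1))/\sigma$. The statement about $F$ is part of Theorem~\ref{ising}.
\end{proof}

Table~\ref{tab} summarizes the comparison for the Ising model.

\begin{table}[ht]
\centering
\caption{Procedures for the $L\times L$ Ising model, at an accuracy that is an inverse power of $L$.}
\begin{tabular}{llll}
\hline
Procedure & Coefficients used & Operations & Guarantee\\
\hline
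Fixed cut-off \cite{Costa} & order $L\sqrt{\ln L}$ & depends on the solver & fails for large $L$ (Theorem~\ref{cutoff})\\
SNR \cite{CM} & $L^2+1$ & order $L^2$ per iteration & none proved\\
Imbach-Moroz \cite{IM} & $L^2+1$ & $\tilde O(L^2)$ & all well-conditioned zeros\\
DB & $O(L\ln L)$ & $\tilde O(L)$ & dominant zero, Eq.~(\ref{goal})\\
\hline
\end{tabular}
\label{tab}
\end{table}

The second question is whether far fewer than $\sqrt N$ coefficients could suffice. They cannot, for any procedure that relies only on Eq.~(\ref{smooth}) and a bound on $\Lambda$. In the following statement, a \emph{reading} of $h_n$ may return any number within relative error $e^{-m}$ of it.

\begin{theorem}\label{lower}
There are constants $c_1,c_2,C_1>0$ with the following property. Let $N$ be large and even, $m\ge1$, $I=[-1,1]$ and $\epsilon=1/(2N)$. Suppose that a procedure, possibly randomized, achieves Eq.~(\ref{goal}) with probability at least $2/3$ for every EPD of degree $N$ that has $\Lambda\le C_1$ and satisfies Eq.~(\ref{smooth}) with $\gamma=c_1N$. Then it makes at least $c_2\sqrt{N/(m+\ln N)}$ readings in the worst case.
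\end{theorem}

\begin{proof}
We hide a small peak in a binomial distribution. Let $M=N/2$ and $\psi(y)=-y\ln y-(1-y)\ln(1-y)$. For each integer $t\in[M/3,2M/3]$, put
\be
F_t(s)=(1+e^s)^M\Big[(1+e^s)^M+e^{M\psi(t/M)+ts}\Big].
\ee
The first factor satisfies Eq.~(\ref{smooth}) with $\gamma=c_1N$, and the second has nonnegative coefficients. So $F_t$ also satisfies Eq.~(\ref{smooth}).

For $|\theta|<\pi$, the zeros of $F_t$ are the solutions of $e^{\varphi}=-1$, where
\be
\varphi(s)=M\ln(1+e^s)-ts-M\psi(t/M).
\ee
Both $\varphi$ and $\varphi'$ vanish at $x_t=\ln[t/(M-t)]\in[-\ln2,\ln2]$, and $cM\le\varphi''\le M/4$ on $[-2,2]$. For bounded $w$,
\be
\varphi(x_t+w/\sqrt M)=\chi w^2/2+O(M^{-1/2}),\qquad\chi=\frac tM\Big(1-\frac tM\Big)\in\Big[\frac29,\frac14\Big].
\ee
The function $1+e^{\chi w^2/2}$ has zeros with $|w|=\sqrt{2\pi/\chi}\le3\sqrt\pi<6$. Rouch\'e's theorem gives $\theta_*\le6/\sqrt M$ for large $M$, uniformly in $t$. On $[-2,2]$ we have
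\be
f''\le2\varphi''+\varphi'^2e^{-\varphi}\le\frac M2+M^2(x-x_t)^2e^{-cM(x-x_t)^2}\le CM .
\ee
Hence $\Lambda\le C_1$.

A zero with $|x|\le2$ and $|\theta|\le1$ satisfies $0=\Re\varphi\ge cM(x-x_t)^2-M\theta^2$. So Eq.~(\ref{goal}) forces $|\Re\hat s-x_t|\le C/\sqrt M$. Since $x_{t+1}-x_t\ge4/M$, any given output is valid for at most $C\sqrt M$ values of $t$.

The coefficients of $F_t$ are $\binom{2M}n+e^{M\psi(t/M)}\binom M{n-t}$. We use the standard bounds $e^{K\psi(j/K)}/(K+1)\le\binom Kj\le e^{K\psi(j/K)}$, together with $\psi''\le-4$. They show that the ratio of the second term to the first is at most $(2M+1)e^{-(n-2t)^2/M}$. Thus $\binom{2M}n$ is an admissible reading whenever
\be
|n-2t|\ge\ell,\qquad\ell=\sqrt{M[m+\ln(2M+1)]}.
\ee
We give this answer whenever the condition holds.

Choose $t$ uniformly, and suppose that the procedure makes at most $J$ readings. Fix its random choices, and consider the run in which the first $J$ readings are answered by $\binom{2M}n$. The actual run differs from this one for at most $J(\ell+1)$ values of $t$. The probability of success is therefore at most $[J(\ell+1)+C\sqrt M]/(M/3-1)$. For this to reach $2/3$ we need $J\ge cM/\ell$, which is the claim.
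\end{proof}

On this class, DB uses $m=O(\ln N)$ and reads $O(\sqrt{N\ln N})$ coefficients. This is within a factor $O(\ln N)$ of the lower bound. The polynomials $F_t$ are not claimed to come from a Hamiltonian, so a procedure that uses more information about a particular model may do better.

\section{Conclusion}

Decimated bisection finds the dominant zero of any EPD in a given window, with a proof that no lower zero has been missed at the requested accuracy. For the finite-range lattice models of Lemma~\ref{lattice}, the dependence of the cost on the degree drops from $N$ to $\sqrt N$, up to logarithms and powers of $\Lambda$. For the 2D Ising model the time is $\tilde O(L)$, while any fixed cut-off eventually gives a spurious zero.

These results are asymptotic. We have not optimized the constants, and we report no timings. The bounds concern the search for the zero, given coefficients that are accurate to $O(\Lambda b)$ bits. The cost of producing those coefficients, and the treatment of Monte Carlo errors above that level, are separate problems.

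\end{document}
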